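\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hd}{\dim_{\mathrm{H}}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\diam}{\operatorname{diam}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title[An elementary proof of the restricted projection theorem]{An elementary proof of the restricted projection theorem in $\R^{3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A80 (Primary); 28A78 (Secondary).}

\begin{document}

\begin{abstract}
F\"assler and Orponen proved that non-degenerate one-parameter families of projections in $\R^{3}$ do better than the potential theoretic thresholds $1/2$ (for lines) and $1$ (for planes). We give a short, self-contained proof of their theorem, with Hausdorff dimension in place of packing dimension and with the optimal constants. The optimal statement was previously proved by circle tangency bounds, lens cutting or Fourier decoupling. Here it follows from Kaufman's sub-level set argument, the submodularity of information, and a minimum principle for functions on $\N^{3}$.
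\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By the theorems of J.~M. Marstrand \cite{Mar} and P. Mattila \cite{Mat}, almost every orthogonal projection of an analytic set $E \subset \R^{3}$ onto a $d$-dimensional subspace has Hausdorff dimension $\min\{\Hd E,d\}$. The lines through the origin form a two-parameter family, and so do the planes. One may ask whether a single parameter is enough. Some curvature is needed: if all the lines lie in one plane, the normal of that plane always projects to a point. K. F\"assler and T. Orponen \cite{FO} proposed the following condition.

\begin{definition}[Non-degenerate families]
Let $U \subset \R$ be an open interval. A $\mathcal{C}^{2}$ curve $\gamma \colon U \to S^{2}$ is \emph{non-degenerate} if $\det(\gamma,\gamma',\gamma'')$ never vanishes. Given such a curve, we write $\rho_{\theta}(x) = \gamma(\theta) \cdot x$, and we let $\pi_{\theta}$ be the orthogonal projection onto the plane $\gamma(\theta)^{\perp}$.
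\end{definition}

\subsection{Dimension estimates for general sets}

R. Kaufman's method \cite{Ka} shows that $\rho_{\theta}$ almost surely preserves dimensions up to $1/2$, and $\pi_{\theta}$ up to $1$. The main theorem of F\"assler and Orponen \cite[Theorem 1.7]{FO} goes past these thresholds. It says, for $\gamma \in \mathcal{C}^{3}$ and $s = \Hd E$, that $\rho_{\theta}(E)$ almost surely has packing dimension at least some $\sigma_{1}(s) > 1/2$ if $s > 1/2$, and that $\pi_{\theta}(E)$ almost surely has packing dimension at least some $\sigma_{2}(s) > 1$ if $s > 1$. We prove this in the following form.

\begin{thm}\label{main}
Let $\gamma$ be non-degenerate, and let $E \subset \R^{3}$ be analytic. Then, for almost every $\theta \in U$,
\begin{itemize}
\item[(a)] $\Hd \rho_{\theta}(E) = \min\{\Hd E,1\}$,
\item[(b)] $\Hd \pi_{\theta}(E) = \min\{\Hd E,2\}$.
\end{itemize}
\end{thm}

Packing dimension is never smaller than Hausdorff dimension, so the theorem of \cite{FO} follows, with $\sigma_{1}(s) = \min\{s,1\}$ and $\sigma_{2}(s) = \min\{s,2\}$. These values exceed the explicit ones in \cite[Remark 1.8]{FO}.

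The statement of Theorem \ref{main} is not new; see \cite[Conjecture 1.6]{FO} for its origin. Partial results were obtained by D. and R. Oberlin \cite{OO} through Fourier restriction, and by Orponen \cite{Or} and Orponen and Venieri \cite{OV} through geometric arguments. K\"aenm\"aki, Orponen and Venieri \cite{KOV} proved (a) when $\gamma$ is a circle, using Wolff's bound for circle tangencies. For general curves, (a) is due to Pramanik, Yang and Zahl \cite{PYZ}, who use lens cutting, and to Gan, Guth and Maldague \cite{GGM}, who use decoupling. Part (b) is due to Gan, Guo, Guth, Harris, Maldague and Wang \cite{G6}, and also rests on decoupling. Recently, J. Liu \cite{Li} proved (b) without Fourier analysis under the extra assumption that some plane projection of $E$ has dimension at most one, and asked for such a proof in general.

Our contribution is the proof. It treats lines and planes together, and it quotes only Frostman's lemma and the mass distribution principle. It needs no information on how cones or circles intersect, and no passage to discretised subsets. Its only geometric input is that a function with a large derivative has short sub-level sets. We do not address the finer bounds for exceptional parameters found in \cite{KOV,PYZ,GGM,G6}.

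\subsection{Self-similar sets}

The second result of \cite{FO} concerns \emph{self-similar sets without rotations}, that is, attractors of finitely many maps $x \mapsto rx + v$ with $0 < r < 1$ and $v \in \R^{3}$. Its dimension statement is a special case of Theorem \ref{main}(a). For completeness, we deduce its other half in Section \ref{s:self}.

\begin{thm}[{\cite[Theorem 1.9(b)]{FO}}]\label{self}
Let $\gamma$ be non-degenerate, and let $K \subset \R^{3}$ be a self-similar set without rotations. If $\Hd K > 1$, then $\rho_{\theta}(K)$ has positive length for almost every $\theta \in U$.
\end{thm}

T. Harris \cite{Ha} has since proved this for general sets, by Fourier analysis.

\subsubsection*{Notation} We let $\N = \{0,1,2,\ldots\}$, and $e_{1},e_{2},e_{3}$ is the standard basis. The length of $J \subset \R$ is $|J|$. The notation $X \lesssim Y$ means $X \leq CY$, where $C$ may depend on the curve and the measure under study, but never on the scale.

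\section{Acknowledgements}

Several ideas come from earlier work. Lemma \ref{kaufman} is Kaufman's argument \cite{Ka}, applied inside a box. The closest precedent that we know for the general approach is the multislicing method of B\'enard and He \cite{BH}, see also \cite[Section 7]{BHZ}. They study boxes with several side lengths by combining projection theorems with a submodular inequality. Katz, Wu and Zahl \cite{KWZ} reduce the related $SL_{2}$ Kakeya problem locally to a planar one. Encoding a measure by a Lipschitz function of the scale, and then solving a combinatorial problem for that function, is familiar from Keleti and Shmerkin \cite{KS}. Section \ref{s:self} is a condensed version of the argument in \cite[Section 4]{FO}. To our knowledge, Theorem \ref{discrete} and its use here are new.

\section{General sets}

\subsection{The classical bound, inside a box}

Let $I$ be a compact interval, and let $g \in \mathcal{C}^{2}(I)$ have nowhere vanishing second derivative. For $\theta \in I$ and $z \in \R^{3}$, put
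\[
L_{1}(\theta,z) = z_{1} + \theta z_{2} + g(\theta)z_{3}, \qquad L_{2}(\theta,z) = z_{2} + g'(\theta)z_{3}, \qquad L_{3}(\theta,z) = z_{3}.
\]
Our model projections are $P^{1}_{\theta} = L_{1}(\theta,\cdot)$ and $P^{2}_{\theta} = (L_{1}(\theta,\cdot),L_{2}(\theta,\cdot))$. A routine change of variables, given in Appendix \ref{app}, reduces the study of $\rho_{\theta}$ and $\pi_{\theta}$ to that of $P^{1}_{\theta}$ and $P_{\theta}^{2}$, respectively.

Note that $\partial_{\theta}L_{1} = L_{2}$ and $\partial_{\theta}L_{2} = g''L_{3}$. This has two consequences. First, for $i \in \{1,2\}$, $z \in \R^{3}$ and $\varepsilon,\eta > 0$,
\begin{equation}\label{sublevel}
|\{\theta \in I : |L_{i}(\theta,z)| \leq \varepsilon \text{ and } |L_{i+1}(\theta,z)| > \eta\}| \lesssim \varepsilon/\eta.
\end{equation}
Indeed, $L_{i+1}$ is monotone in $\theta$. So the second condition defines at most two intervals, and on each of them $L_{i}$ is monotone with $|\partial_{\theta}L_{i}| \gtrsim \eta$.

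For the second consequence, let $0 < \delta < 1$, and associate to $p \in \N^{3}$ the box
\[
R_{p}(\theta) = \{z \in \R^{3} : |L_{i}(\theta,z)| \leq \delta^{p_{i}} \text{ for } i = 1,2,3\}.
\]
Let $\Lambda = \{p \in \N^{3} : p_{1} \geq p_{2} \geq p_{3}\}$. For $i \in \{1,2\}$, we call $p_{i} - p_{i+1}$ the \emph{$i$-th gap} of $p$. A gap is \emph{dominant} if it is at least as large as the other one. There is a constant $A \geq 1$ such that, if $p \in \Lambda$ has dominant gap $u$, then
\begin{equation}\label{stable}
R_{p}(\theta) \subset A R_{p}(\theta') \qquad \text{whenever } |\theta - \theta'| \leq \delta^{u}.
\end{equation}
Indeed, let $z \in R_{p}(\theta)$. Between $\theta$ and $\theta'$, the value of $L_{2}$ changes by $\lesssim \delta^{u + p_{3}} \leq \delta^{p_{2}}$, and therefore the value of $L_{1}$ changes by $\lesssim \delta^{u + p_{2}} \leq \delta^{p_{1}}$.

Given a Borel probability measure $\mu$ on $\R^{3}$ and $x \in \spt\mu$, write
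\[
M_{p} = M_{p}(x,\theta) = \mu(x + AR_{p}(\theta)) > 0.
\]

\begin{lemma}\label{kaufman}
Suppose that the $i$-th gap of $p \in \Lambda$ is dominant. Let $h \geq 1$ be an integer, let $q = p + he_{i}$, and let $S(\theta) = R_{q}(\theta) \setminus R_{q + e_{i+1}}(\theta)$. Then
\[
\int_{I} \frac{\mu(x + S(\theta))}{M_{p}(x,\theta)} \, d\theta \lesssim \delta^{h-1}, \qquad x \in \spt \mu.
\]
\end{lemma}

\begin{proof}
Let $u = p_{i} - p_{i+1}$. If $z \in S(\theta)$, then $|L_{i}(\theta,z)| \leq \delta^{p_{i} + h}$ and $|L_{i+1}(\theta,z)| > \delta^{p_{i+1} + 1}$. By \eqref{sublevel}, a fixed $z$ lies in $S(\theta)$ for a set of $\theta$ of length $\lesssim \delta^{u + h - 1}$.

Split $I$ into $\lesssim \delta^{-u}$ closed intervals $J$ of length at most $\delta^{u}$, and let $T_{J} = \bigcup_{\theta \in J} R_{p}(\theta)$. By \eqref{stable}, $S(\theta) \subset T_{J} \subset AR_{p}(\theta)$ for $\theta \in J$. Hence, by Fubini's theorem, the integral over $J$ is at most
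\[
\frac{1}{\mu(x + T_{J})} \int_{x + T_{J}} |\{\theta \in J : y - x \in S(\theta)\}| \, d\mu(y) \lesssim \delta^{u + h - 1}.
\]
Now sum over $J$.
\end{proof}

\subsection{Beyond the classical bound: a sketch}

This subsection is only motivation. Think of $F(a,b,c) = \log M_{(a,b,c)}/\log \delta$ as the information contained in the first $a$ digits of $L_{1}$, the first $b$ digits of $L_{2}$ and the first $c$ digits of $L_{3}$. Lemma \ref{kaufman} says that, where the $i$-th gap dominates, either the last digits of $L_{i}$ are almost fully informative, or the next digit of $L_{i+1}$ is useless.

We compare $F$ with a linear function whose slopes lie in $(0,1)$, and look at the point where $F$ falls furthest below it. There, no digit is fully informative and none is useless. So the two gaps are nearly equal, and the box is a plank of proportions $r^{2} \times r \times 1$. At this point the classical method stops.

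To continue, we increase $b$ and $c$ along a staircase, at two nearby heights $a' < a$ on opposite sides of the plane $a - b = b - c$. At height $a$ the first gap dominates, and the steps in $b$ cost nothing. At height $a'$ they may cost something, but every such cost is deducted from $F(a,\cdot,\cdot) - F(a',\cdot,\cdot)$, which is bounded and, by submodularity, can only decrease. Also, the second gap dominates at height $a'$, so the steps in $c$ cost no more than those in $b$. Thus $F$ stays bounded along the staircase while the linear function grows, contrary to the choice of the starting point.

\subsection{Proof of Theorem \ref{main}: the details}

For a function $F$ on $\N^{3}$, write $\Delta_{i}F(p) = F(p + e_{i}) - F(p)$.

\begin{definition}[Profiles]
Let $s > 0$. A function $F \colon \N^{3} \to [0,\infty)$ is an \emph{$s$-profile} if it has the following properties.
\begin{itemize}
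\item[(F1)] $0 \leq \Delta_{i}F \leq 1$ for all $i$, and $F(t,t,t) \geq st$ for all $t \in \N$.
\item[(F2)] $\Delta_{i}F$ is non-increasing in the $j$-th variable whenever $j \neq i$.
\item[(F3)] If the $i$-th gap of $p \in \Lambda$ is dominant, $h \geq 1$ is an integer, and $F(p + he_{i}) - F(p) < h - 1$, then $\Delta_{i+1}F(p + he_{i}) = 0$.
\end{itemize}
\end{definition}

Theorem \ref{main} follows from two statements: measures give rise to profiles, and profiles grow at the expected rate.

\begin{proposition}\label{profiles}
Let $\mu$ be a Borel probability measure on $\R^{3}$ with $\mu(B(x,r)) \lesssim r^{s}$ for all $x$ and $r$. For $k \geq 1$, take $\delta = 2^{-k}$ and set $F_{k}(p) = \log M_{p}(x,\theta)/\log \delta$. Then, for $d\mu\,d\theta$-almost every $(x,\theta)$, every subsequence of $(F_{k})$ has a further subsequence which converges pointwise to an $s$-profile.
\end{proposition}

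\begin{thm}\label{discrete}
Let $w \in (0,1)^{3}$ satisfy $w_{1} + w_{2} + w_{3} \leq s$. There is a constant $C_{w}$ such that every $s$-profile $F$ satisfies
\[
F(q) \geq w \cdot q - C_{w}, \qquad q \in \Lambda.
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bounds are trivial. Let $d \in \{1,2\}$ and $0 < s < \Hd E$. By Appendix \ref{app}, it suffices to show that $\Hd P_{\theta}^{d}(E) \geq \min\{s,d\}$ for almost every $\theta \in I$.

Frostman's lemma for analytic sets \cite{Ca} gives a probability measure $\mu$ with compact support in $E$ and $\mu(B(x,r)) \lesssim r^{s}$. Restricting to a small ball and normalising, we may assume that $y - x \in R_{0}(\theta)$ for all $x,y \in \spt\mu$ and $\theta \in I$. Let $\nu_{\theta}$ be the image of $\mu$ under $P^{d}_{\theta}$.

Fix $(x,\theta)$ as in Proposition \ref{profiles}, and $w$ as in Theorem \ref{discrete}. For $N \geq 1$, let $q = (N,0,0)$ if $d = 1$, and $q = (N,N,0)$ if $d = 2$. Then
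\[
\nu_{\theta}(B(P_{\theta}^{d}x,2^{-kN})) \leq 2^{-kF_{k}(q)} \qquad \text{and} \qquad \liminf_{k \to \infty} F_{k}(q) \geq w \cdot q - C_{w}.
\]
Since consecutive radii $2^{-kN}$ have a fixed ratio, it follows that
\[
\liminf_{r \to 0} \frac{\log \nu_{\theta}(B(P_{\theta}^{d}x,r))}{\log r} \geq \sum_{i \leq d} w_{i} - \frac{C_{w}}{N}.
\]
Let $N \to \infty$, and then take the supremum over $w$. The right hand side becomes $\min\{s,d\}$. Thus, for almost every $\theta$, the lower local dimension of $\nu_{\theta}$ is at least $\min\{s,d\}$ at $\nu_{\theta}$-almost every point. By the mass distribution principle \cite[Proposition 2.3]{Fa}, the same number bounds from below the Hausdorff dimension of $\spt \nu_{\theta} \subset P_{\theta}^{d}(E)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{profiles}]
Fix $\theta$ and $k$ for the moment. Partition $\R^{3}$ into \emph{$p$-cells} according to the values of the three integers $\lfloor \delta^{-p_{i}}L_{i}(\theta,\cdot) \rfloor$. Let $m_{p}$ be the $\mu$-measure of the $p$-cell containing $x$. Then $0 < m_{p} \leq M_{p}$ for $\mu$-almost every $x$. We claim that, for $i \neq j$,
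\begin{equation}\label{three}
\int \frac{M_{p}}{m_{p}} \, d\mu \lesssim 1, \qquad \int \frac{\delta\, m_{p}}{m_{p + e_{i}}} \, d\mu \leq 1, \qquad \int \frac{m_{p + e_{i}}\,m_{p + e_{j}}}{m_{p}\,m_{p + e_{i} + e_{j}}} \, d\mu \leq 1.
\end{equation}
In each case we integrate over one cell of the finest partition at a time, so that the measure of this cell cancels. The first bound holds because $x + AR_{p}(\theta)$ only meets $p$-cells within $\lesssim 1$ grid steps of the one containing $x$. The second holds because a $p$-cell consists of $\delta^{-1}$ cells of type $p + e_{i}$. For the third, note that the $(p + e_{i} + e_{j})$-cells in a $p$-cell $Q$ are the intersections $Q' \cap Q''$, where $Q',Q'' \subset Q$ are cells of types $p + e_{i}$ and $p + e_{j}$. So, if $\mu(Q) > 0$, the integral over $Q$ is at most
\[
\sum_{Q',Q'' \subset Q} \frac{\mu(Q')\mu(Q'')}{\mu(Q)} = \mu(Q).
\]

If non-negative functions $X_{k}$ have bounded integrals, then $\sum k^{-2}X_{k}$ converges almost everywhere, so almost everywhere $X_{k} \leq k^{2}$ for all large $k$. Apply this, with the measure $d\mu\,d\theta$, to the integrands in \eqref{three} and to $\delta^{1-h}$ times the integrand in Lemma \ref{kaufman}. There are countably many choices of $p,i,j,h$. So, for almost every $(x,\theta)$, each of the following holds for all large $k$:
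\begin{gather*}
m_{p} \leq M_{p} \leq k^{2}m_{p}, \qquad m_{p + e_{i}} \leq m_{p} \leq k^{2}\delta^{-1}m_{p + e_{i}}, \\
m_{p + e_{i}}\,m_{p + e_{j}} \leq k^{2}\,m_{p}\,m_{p + e_{i} + e_{j}},
\end{gather*}
and, with $p,i,h,q$ as in Lemma \ref{kaufman},
\[
m_{q} \leq \mu(x + R_{q}(\theta)) \leq M_{q + e_{i+1}} + k^{2}\delta^{h-1}M_{p}.
\]

Take logarithms and divide by $\log \delta = -k\log 2$. The factors $k^{2}$ disappear as $k \to \infty$, and $m_{p}$ becomes interchangeable with $M_{p}$. Since $M_{0}$ does not depend on $k$, we have $F_{k}(0) \to 0$, and the first line shows that $(F_{k}(p))_{k}$ is bounded for each $p$. A diagonal argument gives the convergent subsequences. Let $F$ be the limit of one of them.

The first line gives $0 \leq \Delta_{i}F \leq 1$. The box $R_{(t,t,t)}(\theta)$ has diameter $\lesssim \delta^{t}$, so $F(t,t,t) \geq st$. The second line gives $\Delta_{i}F(p + e_{j}) \leq \Delta_{i}F(p)$, which is (F2). The last line gives
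\[
F(q) \geq \min\{F(q + e_{i+1}),\, F(p) + h - 1\},
\]
which is (F3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{discrete}]
Fix integers $h \geq 2$ and $n \geq 1$ with
\[
w_{1}h < h - 1, \qquad w_{2}h < h - 1, \qquad w_{2}n > 10h.
\]
Let $N \in \N$, and let $p = (a,b,c)$ minimise $F(q) - w \cdot q$ on the finite set $\Lambda_{N} = \{q \in \Lambda : q_{1} \leq N\}$. Thus
\begin{equation}\label{minimal}
F(q) - F(p) \geq w \cdot (q - p), \qquad q \in \Lambda_{N}.
\end{equation}
It suffices to show that $a - c < 10h + 8n$. Indeed, by (F1), the minimum is then
\[
F(p) - w \cdot p \geq F(c,c,c) - sc - 2(a - c) \geq -2(10h + 8n),
\]
and $N$ is arbitrary. So we assume that $a - c \geq 10h + 8n$, and seek a contradiction. Write $\kappa(q) = q_{1} - 2q_{2} + q_{3}$ for the first gap of $q$ minus the second.

\medskip
\noindent\emph{Step 1: $|\kappa(p)| < 2h$.} Otherwise, the $i$-th gap of $p$ exceeds the other one by at least $2h$, for some $i \in \{1,2\}$. Then $p - he_{i}$ and $p + e_{i+1}$ lie in $\Lambda_{N}$, and the $i$-th gap of $p - he_{i}$ is dominant. By \eqref{minimal},
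\[
F(p) - F(p - he_{i}) \leq w_{i}h < h - 1 \qquad \text{and} \qquad \Delta_{i+1}F(p) \geq w_{i+1} > 0.
\]
This contradicts (F3).

\medskip
\noindent\emph{Step 2: the staircase.} By Step 1, both gaps of $p$ exceed $4h + 4n$. Hence $\Lambda_{N}$ contains all the integer points of
\[
[a - 4h,a] \times [b,b + 2n] \times [c,c + 4h + 4n],
\]
and we will not leave this set. For $0 \leq j \leq n$, put
\[
a' = a - 4h, \qquad b_{j} = b + 2j, \qquad c_{j} = c + 2h - \kappa(p) + 4j.
\]
Then $c < c_{0} < c + 4h$, and
\[
\kappa(a,b_{j},c_{j}) = 2h, \qquad \kappa(a',b_{j},c_{j}) = -2h.
\]
Let $D_{j} = F(a,b_{j},c_{j}) - F(a',b_{j},c_{j})$. By (F1), $0 \leq D_{j} \leq 4h$. We fix $j < n$, and estimate the cost of going from $(b_{j},c_{j})$ to $(b_{j+1},c_{j+1})$.

\smallskip
\emph{The steps in $b$, at height $a$.} Let $b' \in \{b_{j},b_{j} + 1\}$. The first gap of $(a - h,b',c_{j})$ is dominant, since $\kappa \geq h - 2 \geq 0$ there. By (F2) and \eqref{minimal},
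\[
F(a,b',c_{j}) - F(a - h,b',c_{j}) \leq F(p) - F(p - he_{1}) \leq w_{1}h < h - 1.
\]
So (F3) gives $\Delta_{2}F(a,b',c_{j}) = 0$, and therefore
\begin{equation}\label{free}
F(a,b_{j+1},c_{j}) = F(a,b_{j},c_{j}).
\end{equation}

\smallskip
\emph{The steps in $b$, at height $a'$.} Let $u_{j} = F(a',b_{j+1},c_{j}) - F(a',b_{j},c_{j}) \geq 0$. By (F2) and \eqref{free},
\begin{equation}\label{budget}
D_{j+1} \leq F(a,b_{j+1},c_{j}) - F(a',b_{j+1},c_{j}) = D_{j} - u_{j}.
\end{equation}

\smallskip
\emph{The steps in $c$.} Let $c' \in \{c_{j},\ldots,c_{j} + 3\}$. We claim that
\begin{equation}\label{cheap}
\Delta_{3}F(a,b_{j+1},c') \leq \Delta_{3}F(a',b_{j+1},c') \leq u_{j}.
\end{equation}
The first inequality is (F2). The second follows from (F1) if $u_{j} \geq 1$, so suppose that $u_{j} < 1$. Then $F(a',b_{j} + 2,c') - F(a',b_{j},c') \leq u_{j} < 1$ by (F2). The second gap of $(a',b_{j},c')$ is dominant, since $\kappa \leq 3 - 2h < 0$ there. So (F3), with $2$ in place of $h$, gives $\Delta_{3}F(a',b_{j+1},c') = 0$. This proves \eqref{cheap}.

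\smallskip
Together, \eqref{free}, \eqref{cheap} and \eqref{budget} show that
\[
F(a,b_{j+1},c_{j+1}) - F(a,b_{j},c_{j}) \leq 4u_{j} \leq 4(D_{j} - D_{j+1}).
\]
Summing over $j$ and using (F1), we obtain
\[
F(a,b_{n},c_{n}) \leq F(a,b,c_{0}) + 16h \leq F(p) + 20h.
\]
But \eqref{minimal} gives $F(a,b_{n},c_{n}) \geq F(p) + 2nw_{2} > F(p) + 20h$. This contradiction completes the proof of Theorem \ref{discrete}, and with it the proof of Theorem \ref{main}.
\end{proof}

\section{Sets with additional structure}\label{s:self}

\begin{proof}[Proof of Theorem \ref{self}]
Invertible linear maps preserve the class of self-similar sets without rotations, so we may work with $P_{\theta}^{1}$. We have shown that $\Hd P^{2}_{\theta_{0}}(K) > 1$ for almost every $\theta_{0} \in I$. Fix such a $\theta_{0}$. It suffices to find a neighbourhood $J$ of $\theta_{0}$ in $I$ such that $|P^{1}_{\theta}(K)| > 0$ for almost every $\theta \in J$.

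Let $r_{0}$ be the least contraction ratio of the generating maps, and let $C = 2 + 2\diam P^{2}_{\theta_{0}}(K)$. Since $\Hd P^{2}_{\theta_{0}}(K) > 1$, for some $r \in (0,1)$ there are $n > (r_{0}r)^{-1}$ points in $K$ whose images under $P^{2}_{\theta_{0}}$ are $Cr$-separated. The $j$-th point lies in $\varphi_{j}(K)$, for some composition $\varphi_{j}$ of generating maps with ratio in $(r_{0}r,r]$. Let $Z$ be the union of the sets $\varphi_{i}(K) - \varphi_{j}(K)$ with $i \neq j$. Then $|P^{2}_{\theta_{0}}z| \geq 2r$ on the compact set $Z$. So $|P^{2}_{\theta}z| \geq r$ on $Z$ for all $\theta$ in a neighbourhood $J$ of $\theta_{0}$. By \eqref{sublevel} if $\varepsilon \leq r/2$, and trivially otherwise,
\[
|\{\theta \in J : |P^{1}_{\theta}z| \leq \varepsilon\}| \lesssim \varepsilon/r, \qquad z \in Z, \ \varepsilon > 0.
\]

Let $\mu$ be the distribution of the point $\lim_{m} \varphi_{j_{1}} \circ \cdots \circ \varphi_{j_{m}}(0) \in K$, where the indices are independent and uniform in $\{1,\ldots,n\}$. Two independent index sequences first differ in place $m + 1$ with probability at most $n^{-m}$. In that event, since there are no rotations, the corresponding points satisfy $x - y = \lambda z$ with $z \in Z$ and $\lambda \geq (r_{0}r)^{m}$. Consequently, if $\nu_{\theta}$ is the image of $\mu$ under $P_{\theta}^{1}$, then
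\[
\int_{J} \int \frac{\nu_{\theta}(B(t,\varepsilon))}{\varepsilon} \, d\nu_{\theta}(t) \, d\theta \lesssim \frac{1}{r}\sum_{m \geq 0} (nr_{0}r)^{-m} < \infty,
\]
uniformly in $\varepsilon$. By Fatou's lemma, for almost every $\theta \in J$ we have $\liminf_{\varepsilon \to 0} \nu_{\theta}(B(t,\varepsilon))/\varepsilon < \infty$ at $\nu_{\theta}$-almost every $t$. A measure with this property is absolutely continuous \cite[Theorem 2.12]{Mat2}, so $|P_{\theta}^{1}(K)| > 0$.
\end{proof}

\appendix

\section{A normal form for curves}\label{app}

Linear surjections with the same kernel differ by a linear isomorphism, and $\mathcal{C}^{1}$ changes of parameter preserve null sets. So the next lemma justifies our use of the model projections.

\begin{lemma}
Let $\gamma$ be non-degenerate, and let $d \in \{1,2\}$. Near any point of $U$, after a $\mathcal{C}^{1}$ change of parameter and a fixed invertible linear change of coordinates in $\R^{3}$, the map $\rho_{\theta}$ (if $d = 1$) or $\pi_{\theta}$ (if $d = 2$) has the same kernel as $P^{d}_{\theta}$, for some $g \in \mathcal{C}^{2}$ with $g'' \neq 0$.
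\end{lemma}

\begin{proof}
After permuting the coordinates, we may write $\gamma = \gamma_{1} \cdot (1,u,v)$ locally. Then
\[
0 \neq \det(\gamma,\gamma',\gamma'') = \gamma_{1}^{3}(u'v'' - u''v').
\]
Exchanging the last two coordinates if necessary, we have $u' \neq 0$ locally, and we take $t = u(\theta)$ as the parameter. Now $\gamma$ is parallel to $(1,t,f(t))$, where $f \in \mathcal{C}^{2}$ and $f'' = (u'v'' - u''v')/(u')^{3} \neq 0$. If $d = 1$, take $g = f$.

If $d = 2$, take $\tau = f'(t)$ as the parameter, and let $g(\tau) = \tau t - f(t)$ be the Legendre transform of $f$. Then $g'(\tau) = t$, so $g \in \mathcal{C}^{2}$ and $g''(\tau) = 1/f''(t) \neq 0$. The kernel of the projection is $\spa(1,t,f(t))$. The map $(x_{1},x_{2},x_{3}) \mapsto (x_{3},-x_{2},x_{1})$ takes it to
\[
\spa\bigl(\tau g'(\tau) - g(\tau),\,-g'(\tau),\,1\bigr) = \ker P^{2}_{\tau}. \qedhere
\]
\end{proof}

\end{document}
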